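\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{An elementary proof of the Arnol'd chord conjecture for $ST^*T^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

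\begin{abstract}
We give a short proof of the Arnol'd chord conjecture for $ST^*T^3$, and for $ST^*T^n$ in general, by Fourier series and the Sard--Smale theorem.
\end{abstract}
\maketitle

\section{Introduction}

The chord conjecture goes back to Arnol'd \cite{Arn86}. Its general form reads as follows.

\begin{conjecture}[Arnol'd]
Let $\alpha$ be any contact form on a closed contact manifold. Then each closed Legendrian submanifold $\Lambda$ has a Reeb chord, that is, a Reeb trajectory of positive length with both ends on $\Lambda$.
\end{conjecture}

Known cases include boundaries of subcritical Stein domains (Mohnke \cite{Moh01}), all contact $3$-manifolds (Hutchings--Taubes \cite{HT13}), boundaries of Liouville domains whose symplectic cohomology vanishes (Zhou \cite{Zho22}), and many manifolds with a positive loop of contactomorphisms (Shelukhin \cite{She26}). Guo and Zhou \cite[Theorem 1.2]{GZ26} proved the conjecture for $ST^*T^3$. Independently, Bro\'ci\'c and Cant \cite{BC26} proved it for cosphere bundles of products of spheres, which include all tori. Both proofs rest on the BV algebra structure of symplectic cohomology, on a Viterbo transfer map, on a K\"unneth formula, and on the comparison with string topology. The purpose of this note is to prove the result for tori without any of these.

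\begin{theorem}\label{thm:main}
For every $n\ge 2$, and in particular for $n=3$, the chord conjecture holds for $ST^*T^n$.
\end{theorem}

Write $T^n=\R^n/\Z^n$, identify $T^*T^n$ with $\C^n/\Z^n$ by $z=q+ip$, and let $\lambda=\sum p_j\,dq_j$. From a Legendrian $\Lambda$ without chords, Mohnke's construction produces a Lagrangian $\Lambda\times S^1$ in the unit codisk bundle whose periods lie in $a\Z$, with $a$ as large as we like. Its projection to $T^n$ has degree zero. So Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{theorem}\label{thm:degree}
Let $L\subset T^n\times[-1,1]^n\subset T^*T^n$ be a closed connected Lagrangian submanifold. Suppose that, for some $a>2$, we have $\int_\gamma\lambda\in a\Z$ for every loop $\gamma$ in $L$ that is contractible in $T^*T^n$. Then the projection $L\to T^n$ has nonzero degree mod $2$.
\end{theorem}

Here is the idea. Given a loop $\varphi$ in $\R^n$, consider the holomorphic disks $h$ such that $h+\varphi$ lies in $L$ along the boundary. Their area is at most the length of $\varphi$. If this length is less than $a$, the disks form a compact family that sweeps out $L$ an odd number of times (Section~\ref{s2}). Now let $\varphi$ pass quickly from $0$ to the basis vector $e_j$, and later quickly back. This loop has length $2$. Translation by $e_j$ is the identity of $T^*T^n$, so the disks are almost constant away from the two jumps, and half of the boundary loop $h+\varphi$ closes up to a loop in $L$ of class $e_j$ (Section~\ref{s3}). A cup product computation with these families of loops finishes the proof (Section~\ref{s4}).

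The argument does not depend on the topology of $\Lambda$. It involves no Floer theory and no gluing, and the compactness that we need is proved directly. Apart from textbook analysis and topology, the only result we quote is Smale's Theorem~\ref{thm:Smale}.

\begin{remark}
Several ingredients are borrowed. Deforming constant disks and applying the Sard--Smale theorem is Gromov's method \cite{Gro85}. Stretching such disks while their evaluation map stays injective in cohomology is an idea of Hofer \cite{Hof88}. Moving boundary conditions are used in a similar way in the work on Lagrangian monodromy by Hu--Lalonde--Leclercq \cite{HLL11} and Porcelli \cite{Por22}. The induction over the circle factors in Section~\ref{s4}, ending with a class of degree $n$ that must vanish on $\Lambda$, is a finite-dimensional counterpart of the string topology recursion in \cite[Theorem 4]{BC26}. The papers \cite{GZ26,BC26} also treat contact manifolds other than $ST^*T^n$, which we do not consider.
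\end{remark}

\section{Holomorphic disks}\label{s2}

In this section and the next, $L$ and $a$ are as in Theorem~\ref{thm:degree}, and $\tL\subset\C^n$ is the preimage of $L$. We fix an open tubular neighborhood $N$ of $L$ with its retraction $\rho:N\to L$.

\subsection{Loops of class $H^{1/2}$}
We identify $S^1=\R/2\pi\Z$ with the boundary of the unit disk $\D$. For a vector- or matrix-valued function $f=\sum f_ke^{ikt}$ on $S^1$, put
\[
Pf=\sum_{k<0}f_ke^{ikt},\qquad \|f\|^2=\sum|f_k|^2,\qquad [f]^2=\sum|k|\,|f_k|^2 .
\]
The space $H^{1/2}$ has norm $(\|f\|^2+[f]^2)^{1/2}$. A bounded sequence in it has a subsequence that converges weakly in $H^{1/2}$, strongly in $L^2$, and almost everywhere. Parseval's identity gives Douglas's formula
\begin{equation}\label{eq:Douglas}
[f]^2=\frac1{4\pi^2}\iint_{S^1\times S^1}|Qf|^2,\qquad Qf(s,t):=\frac{f(s)-f(t)}{e^{is}-e^{it}} .
\end{equation}

The \emph{action} $\cA(f)=\pi\sum k|f_k|^2$ is continuous on $H^{1/2}(S^1,\C^n)$, and it equals $-\int f^*\lambda$ when $f\in H^1$. Hence, for $f\in H^{1/2}(S^1,\C^n)$ and a real loop $\varphi\in H^1(S^1,\R^n)$,
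\begin{equation}\label{eq:shift}
\cA(f-\varphi)=\cA(f)+\int_{S^1}\langle\im f,\dot\varphi\rangle\,dt .
\end{equation}
We call $h\in H^{1/2}$ \emph{holomorphic} if $Ph=0$, and we then extend it to $\D$ by $h(z)=\sum h_kz^k$. In this case $\cA(h)=\pi[h]^2=\int_\D|h'|^2$ is the area of the disk.

The following lemma takes the place of bubbling analysis. Its proof is the standard averaging argument for $H^{1/2}$ maps into a manifold; see \cite{BN95}.

\begin{lemma}\label{lem:period}\leavevmode
\begin{enumerate}
\item If $G$ is a Lipschitz map, then $f\mapsto G\circ f$ is continuous on $H^{1/2}$.
\item If $f\in H^{1/2}(S^1,\C^n)$ takes values in $\tL$ almost everywhere, then $\cA(f)\in a\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_\nu\to f$ in $H^{1/2}$. Then $G\circ f_\nu\to G\circ f$ in $L^2$, so $Q(G\circ f_\nu)\to Q(G\circ f)$ in measure. Moreover $|Q(G\circ f_\nu)|\le C|Qf_\nu|$, and $Qf_\nu$ converges in $L^2$ by \eqref{eq:Douglas}. By Vitali's convergence theorem, $Q(G\circ f_\nu)\to Q(G\circ f)$ in $L^2$.

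(2) Let $f^\delta(t)$ be the average of $f$ over $I=[t,t+\delta]$. Then $f^\delta\in H^1$, and $f^\delta\to f$ in $H^{1/2}$ as $\delta\to0$. Since $f(s)\in\tL$ for almost all $s$,
\[
\dist(f^\delta(t),\tL)^2\le\frac1{\delta^2}\iint_{I\times I}|f(s)-f(s')|^2\,ds\,ds'\le\iint_{I\times I}|Qf|^2 ,
\]
and the right side tends to $0$ uniformly in $t$. Cutting off the lift of $\rho$ periodically, we get a smooth Lipschitz map $G:\C^n\to\C^n$ that retracts a uniform neighborhood of $\tL$ onto $\tL$. For small $\delta$, the map $G\circ f^\delta$ is an $H^1$ loop in $\tL$, so its action lies in $a\Z$ by hypothesis. By (1), $G\circ f^\delta\to G\circ f=f$ in $H^{1/2}$.
\end{proof}

\subsection{The Riemann--Hilbert map}
Let $\cB$ be the connected separable Hilbert manifold of $H^1$ loops in $L$ that are contractible in $L$. A loop $\gamma\in\cB$ lifts to $\tL$, uniquely up to $\Z^n$, and we denote a lift by $\gamma$ as well. Set
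\[
E=\{\varphi\in H^1(S^1,\R^n)\mid\varphi(0)=0\},\qquad
\ell(\varphi)=\sum_{j=1}^n\int_{S^1}|\dot\varphi_j|\,dt,\qquad U=\{\varphi\in E\mid \ell(\varphi)<a\}.
\]
The set $U$ is open and convex. A real loop is determined up to a constant by its negative Fourier coefficients, and these can be prescribed freely. Thus $P$ maps $E$ isomorphically onto $P(H^1(S^1,\C^n))$, and we obtain a smooth map
\[
\Phi:\cB\to E,\qquad \Phi(\gamma)=(P|_E)^{-1}P\gamma .
\]
In other words, $\varphi=\Phi(\gamma)$ is the unique element of $E$ for which $h=\gamma-\varphi$ is holomorphic. We have $\cA(\gamma)=0$, because $\lambda|_L$ is closed and $\gamma$ is contractible in $L$. Since $|p_j|\le1$ on $L$, equation \eqref{eq:shift} gives the basic estimate
\begin{equation}\label{eq:area}
0\le\cA(h)=\int_{S^1}\langle\im\gamma,\dot\varphi\rangle\,dt\le\ell(\varphi).
\end{equation}

\begin{proposition}\label{prop:Phi}
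The map $\Phi$ has the following properties.
\begin{enumerate}
\item $0$ is a regular value, and $\Phi^{-1}(0)=L$ is the set of constant loops.
\item $\Phi$ is Fredholm of index $n$.
\item $\Phi:\Phi^{-1}(U)\to U$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\Phi(\gamma)=0$, then $\gamma$ is constant by \eqref{eq:area}. Let $x\in L$. As $L$ is Lagrangian, a real basis $v_1,\dots,v_n$ of $T_xL$ is a complex basis of $\C^n$. A tangent vector to $\cB$ at the constant loop $x$ has the form $\xi=\sum\eta_jv_j$ with real functions $\eta_j$, and $P\xi=\sum(P\eta_j)v_j$. So $d\Phi$ is surjective there, and its kernel is the $n$-dimensional space of constant $\xi$.

Both (2) and (3) come from one identity. By the remark on bases, for $x\in L$ there is a unique complex matrix $\sigma(x)$ with $\bar v=\sigma(x)v$ for all $v\in T_xL$. Extend $\sigma$ to a smooth compactly supported function on $T^*T^n$, and lift it to a bounded Lipschitz function on $\C^n$. For a bounded matrix-valued $B\in H^{1/2}$, define the Hankel operator $\Gamma_B\zeta=P(B(\zeta-P\zeta))$ on $L^2(S^1,\C^n)$. Its matrix in the Fourier basis has the entries $B_{-m-k}$ with $m\ge1$, $k\ge0$. Hence it is a Hilbert--Schmidt operator, so compact, and
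\begin{equation}\label{eq:HS}
\|\Gamma_B\|^2\le\sum_{m\ge1}m|B_{-m}|^2\le[B]^2 .
\end{equation}
If $\zeta\in L^2$ has mean zero, then $\overline{\zeta-P\zeta}=P\bar\zeta$. Writing $\bar\zeta=B\zeta+\eta$, we get
\begin{equation}\label{eq:key}
\zeta-\overline{\Gamma_B\zeta}=P\zeta+\overline{P(BP\zeta+\eta)} .
\end{equation}

(2) Let $\gamma\in\cB$ and $B=\sigma\circ\gamma\in H^1$. A vector $\xi\in T_\gamma\cB$ satisfies $\bar\xi=B\xi$. So \eqref{eq:key} applies with $\zeta=\dot\xi$ and $\eta=\dot B\xi$, and gives
\[
\|\dot\xi\|\le C\|P\dot\xi\|+\|\Gamma_B\dot\xi\|+\|\dot B\xi\| .
\]
The maps sending $\xi$ to $\xi$, to $\Gamma_B\dot\xi$ and to $\dot B\xi$ are compact from $H^1$ to $L^2$, since $\Gamma_B$ and the inclusion $H^1\subset C^0$ are compact. Therefore $d\Phi(\gamma)$ has finite-dimensional kernel and closed range. The index of such operators, with values in $\Z\cup\{-\infty\}$, is locally constant \cite[Ch.~IV, \S5]{Kat76}. It equals $n$ at the constant loops, and $\cB$ is connected.

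(3) Suppose that $\varphi_\nu=\Phi(\gamma_\nu)\to\varphi\in U$, and let $h_\nu=\gamma_\nu-\varphi_\nu$. Choose the lifts $\gamma_\nu$ to have bounded means. By \eqref{eq:area}, the $h_\nu$ are bounded in $H^{1/2}$. After passing to a subsequence, they converge weakly, in $L^2$, and almost everywhere to a holomorphic $h$. Then $\gamma=h+\varphi$ takes values in $\tL$ almost everywhere, and
\[
\cA(h_\nu)\longrightarrow c:=\int_{S^1}\langle\im\gamma,\dot\varphi\rangle\,dt\le\ell(\varphi)<a .
\]
Weak convergence gives $0\le\cA(h)\le c$. On the other hand, $\cA(h)-c=\cA(\gamma)\in a\Z$ by \eqref{eq:shift} and Lemma~\ref{lem:period}(2). Thus $\cA(h)=c$, that is, $[h_\nu]\to[h]$. It follows that $\gamma_\nu\to\gamma$ strongly in $H^{1/2}$.

It remains to show that $\zeta_\nu=\dot\gamma_\nu$ converges in $L^2$. The uniformly bounded functions $B_\nu=\sigma\circ\gamma_\nu$ converge to $B=\sigma\circ\gamma$ almost everywhere and, by Lemma~\ref{lem:period}(1), in $H^{1/2}$. We have $\bar\zeta_\nu=B_\nu\zeta_\nu$, and $P\zeta_\nu=P\dot\varphi_\nu$ converges in $L^2$. By \eqref{eq:key} with $\eta=0$, the sequence $\zeta_\nu-\overline{\Gamma_{B_\nu}\zeta_\nu}$ converges in $L^2$. Choose a trigonometric polynomial $B'$ with $[B-B']<1$. The sequence $\Gamma_{B'}\zeta_\nu$ converges too, because it depends on only finitely many Fourier coefficients of $\gamma_\nu$. Hence $T_\nu\zeta_\nu$ converges, where
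\[
T_\nu\zeta=\zeta-\overline{\Gamma_{B_\nu-B'}\zeta}.
\]
By \eqref{eq:HS}, the real-linear operators $T_\nu$ converge in norm to an invertible operator. So $\zeta_\nu$ converges in $L^2$, and $\gamma_\nu$ converges in $\cB$.
\end{proof}

\subsection{The evaluation map}

\begin{theorem}[Smale \cite{Sma65}]\label{thm:Smale}
The regular values of a smooth Fredholm map between separable Hilbert manifolds are dense. If the map is proper of index $0$ and its target is connected, then the number of preimages of a regular value is finite, and its parity is the same for all regular values.
\end{theorem}

\begin{corollary}\label{cor:ev}
If $\varphi\in U$ is a regular value of $\Phi$, then $M=\Phi^{-1}(\varphi)$ is a closed $n$-manifold, and the map $\ev:M\to L$, $\ev(\gamma)=\gamma(0)$, has nonzero degree mod $2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Phi}, $M$ is a closed $n$-manifold, and $(\Phi,\ev):\Phi^{-1}(U)\to U\times L$ is a proper Fredholm map of index $0$ for which each $(0,x)$ is a regular value with exactly one preimage. If $x$ is a regular value of $\ev|_M$, then $(\varphi,x)$ is a regular value of $(\Phi,\ev)$. It therefore has an odd number of preimages.
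\end{proof}

\section{Families of loops}\label{s3}

\begin{proposition}\label{prop:loops}
For each $j\in\{1,\dots,n\}$ there are a closed $n$-manifold $M$ and a continuous map $\Psi:M\times S^1\to L$ such that $\Psi(\cdot,0):M\to L$ has nonzero degree mod $2$, and every loop $\Psi(m,\cdot)$ represents $e_j\in\Z^n=H_1(T^*T^n;\Z)$.
\end{proposition}

For $0<\epsilon<\pi/4$, let $I_\epsilon\subset S^1$ be the union of the two arcs $|t\pm\pi/2|\le\epsilon$. Let $\varphi_\epsilon$ be the continuous loop that equals $0$ on the component of $S^1\setminus I_\epsilon$ containing $t=0$, equals $e_j$ on the component containing $t=\pi$, and is affine on the two arcs. Then $\ell(\varphi_\epsilon)=2$, so $\varphi_\epsilon\in U$.

\begin{lemma}\label{lem:diameter}
If $\epsilon$ is small enough, then for every $\gamma\in\Phi^{-1}(\varphi_\epsilon)$ the holomorphic disk $h=\gamma-\varphi_\epsilon$, projected to $T^*T^n$, maps the diameter $[-1,1]$ into $N$.
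\end{lemma}

\begin{proof}
Since $\tL$ is invariant under $\Z^n$, the boundary values of $h$ lie in $\tL$ outside $I_\epsilon$. In particular $h(\pm1)\in\tL$. If the lemma fails, there are $\epsilon_\nu\to0$, corresponding disks $h_\nu$, and points $r_\nu\in(-1,1)$ such that the distance from $h_\nu(r_\nu)$ to $\tL$ is bounded away from zero. Put
\[
g_\nu=h_\nu\circ m_\nu,\qquad m_\nu(z)=\frac{z+r_\nu}{1+r_\nu z}.
\]
Area is invariant under automorphisms of $\D$, so $\cA(g_\nu)\le2$ by \eqref{eq:area}. For $t\in I_{\epsilon_\nu}$ we have
\[
|(m_\nu^{-1})'(e^{it})|=\frac{1-r_\nu^2}{(r_\nu-\cos t)^2+\sin^2t}\le2 .
\]
So the boundary values of $g_\nu$ lie in $\tL$ outside a set of measure at most $8\epsilon_\nu$.

Choose the lifts so that the means $g_\nu(0)$ are bounded. A subsequence of $g_\nu$ then converges weakly in $H^{1/2}$ and strongly in $L^2$ to a holomorphic $g$. This limit has $0\le\cA(g)\le2<a$, and its boundary values lie in $\tL$ almost everywhere. By Lemma~\ref{lem:period}(2), $\cA(g)=0$. Thus $g$ is a constant in $\tL$, and $h_\nu(r_\nu)=g_\nu(0)$ converges to it. This is a contradiction.
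\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
Fix $\epsilon$ as in Lemma~\ref{lem:diameter}. For any $\gamma\in\cB$, let $u_\gamma:\overline\D\to\C^n$ be the harmonic extension of $\gamma-\varphi_\epsilon$. Then
\begin{equation}\label{eq:ends}
u_\gamma(1)=\gamma(0),\qquad u_\gamma(-1)=\gamma(\pi)-e_j .
\end{equation}
By the maximum principle, the projection of $u_\gamma$ to $T^*T^n$ depends continuously on $\gamma$ in the uniform topology. So the set $O\subset\cB$ of those $\gamma$ for which $u_\gamma([-1,1])$ projects into $N$ is open. It contains $\Phi^{-1}(\varphi_\epsilon)$ by Lemma~\ref{lem:diameter}. Since $\Phi$ is proper over $U$, it also contains $\Phi^{-1}(\varphi)$ for all $\varphi\in U$ near $\varphi_\epsilon$. Choose such a $\varphi$ that is a regular value, and set $M=\Phi^{-1}(\varphi)$.

For $\gamma\in M$, follow $\gamma|_{[0,\pi]}$ and then $u_\gamma|_{[-1,1]}+e_j$. By \eqref{eq:ends}, this is a continuous path in $\C^n$ from $\gamma(0)$ to $\gamma(0)+e_j$. It projects to a loop in $N$ of class $e_j$. Let $\Psi(\gamma,\cdot)$ be the image of this loop under the retraction $\rho$, which does not change its class. Then $\Psi(\cdot,0)=\ev$ has nonzero degree mod $2$ by Corollary~\ref{cor:ev}.
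\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s4}

\subsection{Degree of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
All cohomology has coefficients in $\Z/2$. Let $\theta_1,\dots,\theta_n\in H^1(L)$ be the pullbacks of the standard generators of $H^1(T^n)$. We show by induction on $j$ that $\theta_1\cdots\theta_j\ne0$, starting with the empty product $1$. The case $j=n$ is the theorem.

Assume that $\theta_1\cdots\theta_{j-1}\neq0$. Take $\Psi:M\times S^1\to L$ from Proposition~\ref{prop:loops} for the index $j$, and put $\psi=\Psi(\cdot,0)$. Since $\psi$ has nonzero degree, $\psi^*$ is injective by Poincar\'e duality. Write $H^*(M\times S^1)=H^*(M)\oplus H^*(M)\tau$, where $\tau$ generates $H^1(S^1)$. The loops $\Psi(m,\cdot)$ have class $e_j$, so $\Psi^*\theta_i=\psi^*\theta_i$ for $i\ne j$ and $\Psi^*\theta_j=\psi^*\theta_j+\tau$. Hence
\[
\Psi^*(\theta_1\cdots\theta_j)=\psi^*(\theta_1\cdots\theta_j)+\psi^*(\theta_1\cdots\theta_{j-1})\,\tau .
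\]
The coefficient of $\tau$ is nonzero, so $\theta_1\cdots\theta_j\ne0$.
\end{proof}

\subsection{Chord conjecture for $ST^*T^n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Mohnke's construction \cite{Moh01}. Let $Y=\{|p|=1\}\subset T^*T^n$. A contact form for the standard contact structure is $\alpha=f\lambda|_Y$ with $f$ nowhere zero. Multiplying $\alpha$ by a nonzero constant does not affect the existence of chords, so we may assume $0<f\le1$. Then
\[
\iota:Y\times(0,1)\to T^n\times[-1,1]^n,\qquad \iota\big((q,p),s\big)=\big(q,\,sf(q,p)\,p\big),
\]
is an embedding with $\iota^*\lambda=s\alpha$. Let $R^t$ be the Reeb flow of $\alpha$, and let $\Lambda\subset Y$ be a closed Legendrian. Passing to a component, we may assume that $\Lambda$ is connected.

Fix $T>2$ and suppose that $\Lambda$ has no chord of length at most $T$. Then the map
\[
\Theta:\Lambda\times(0,1)\times(0,T)\to T^n\times[-1,1]^n,\qquad \Theta(y,s,t)=\iota(R^t(y),s),
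\]
is injective. It is an immersion because the Reeb field is transverse to $\ker\alpha$, and $\Theta^*\lambda=s\,dt$ because the flow preserves $\alpha$ and $\Lambda$ is Legendrian. Choose a smoothly embedded circle $C\subset(0,1)\times(0,T)$ enclosing an area $a>2$. Then $L=\Theta(\Lambda\times C)$ is a closed connected Lagrangian submanifold, and all periods of $\lambda|_L$ lie in $a\Z$. By Theorem~\ref{thm:degree}, the projection $L\to T^n$ has nonzero degree mod $2$.

On the other hand, contracting $C$ in the rectangle shows that this projection is homotopic to a map that factors through $\Lambda$. Since $\dim\Lambda=n-1$, its degree is zero. This contradiction shows that $\Lambda$ has a chord of length at most $T$.
\end{proof}

\begin{remark}
Letting $T\to2$ and undoing the rescaling, we see that for $\alpha=f\lambda|_Y$ with $f>0$ every closed Legendrian has a chord of length at most $2\max f$. The constant $2$ in Theorem~\ref{thm:degree} cannot be lowered. Indeed, take a contractible circle in $T^1\times[-1,1]$ enclosing an area close to $2$, and multiply it by the zero section of $T^*T^{n-1}$.
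\end{remark}

\end{document}
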